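\documentclass[letterpaper,11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}

\begin{document}

\title{Non-negative Weighted \#CSPs: A Short Proof of the Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cai, Chen and Lu that a counting Constraint Satisfaction Problem with non-negative algebraic weights is in polynomial time if its language is balanced, and is \#P-hard otherwise. The only theorem we quote is the \#P-hardness of counting independent sets in bipartite graphs.

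Earlier proofs derive hardness from the Bulatov--Grohe dichotomy for graph homomorphisms. We replace that theorem by one direct reduction. On the tractable side, we write the partition function as the weight of a single solution times a telescoping product, whose factors are read off a small table of solutions. A separate section gives a short proof that balance is decidable in NP.
\end{abstract}

\section{Introduction}

A Constraint Satisfaction Problem (CSP) may ask whether a solution exists, how good the best assignment is, or how many solutions there are. Over finite domains, the decision problems were classified by Bulatov~\cite{Bul17} and Zhuk~\cite{Zhuk}. This paper concerns counting, with weights. One fixes a finite domain $D$ and a finite set $\calF$ of non-negative functions on $D$. An instance applies functions from $\calF$ to tuples of variables, and their product is a function $F(x_1,\ldots,x_n)$. The problem \#CSP$(\calF)$ is to compute the \emph{partition function}, the sum of $F$ over $D^n$.

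For a single symmetric binary function, this is the problem of counting graph homomorphisms. It was classified by Dyer and Greenhill~\cite{DG} for $0$-$1$ weights and by Bulatov and Grohe~\cite{BG} for non-negative weights. Bulatov~\cite{Bul13} classified all unweighted languages, using universal algebra. Dyer and Richerby~\cite{DR} found an elementary proof and showed that the classification is decidable. Rational weights were added in~\cite{Rational}.

Cai, Chen and Lu~\cite{CCL} then settled the case of non-negative algebraic weights. Split the variables of an instance into three groups $\uu,\vv,\ww$, and form the matrix
$$
M(\uu,\vv)=\sum_{\ww}F(\uu,\vv,\ww).
$$
They call $\calF$ \emph{balanced} if every such matrix is \emph{block-rank-$1$}, which means that any two of its rows are proportional or have disjoint supports.

\begin{theo}[Main; Cai, Chen and Lu~\cite{CCL}]\label{main}
Let $\calF$ be a finite set of functions on a finite domain, with non-negative algebraic values. If $\calF$ is balanced, then \#CSP$(\calF)$ can be solved in polynomial time. If it is not, then \#CSP$(\calF)$ is \#P-hard.
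\end{theo}

The proof in~\cite{CCL} stands on a good deal of earlier work. Its hardness half is a reduction from the Bulatov--Grohe theorem, which is also quoted by Dyer and Richerby and by Cai and Chen~\cite{CC} in their extension to complex weights. That theorem has a long proof of its own; a version with some shortcuts fills the second part of the survey~\cite{GT}. The tractable half imports the \emph{frame} algorithms of~\cite{DR}. It then factors $F$ on its support into unary functions (a \emph{vector representation}) and runs an induction on that factorization.

We prove Theorem~\ref{main} in full from one classical fact: counting independent sets in bipartite graphs is \#P-hard~\cite{PB}. The Bulatov--Grohe theorem, the hardness results for unweighted \#CSP and vector representations are all dispensed with.

The main new step is the hardness proof. Suppose $\MM$ is not block-rank-$1$, and let $C(p,q)$ be the squared cosine of the angle between two row directions $p$ and $q$. Interpolation lets us use $C$ as a constraint. It equals $1$ exactly when $p=q$, and its next largest value $\gamma$ is positive. Hence a path whose ends have different directions has weight at most $\gamma$, and it attains $\gamma$ only by changing direction exactly once. We place one path of length three on each edge of a bipartite graph, with all paths sharing their two ends. The heaviest assignments that separate the ends then encode the independent sets. Nothing else about $\MM$ matters, so there is no case analysis. In particular this reproves the hardness half of the Bulatov--Grohe theorem, for graphs with parallel edges.

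For the algorithm, let $F_i(\xx)$ be the total weight of the assignments that share their first $i$ entries with $\xx$. Balance says that, when $F(\xx)>0$, the ratio $F_{i-1}(\xx)/F_i(\xx)$ is a function $\rho_i(x_i)$ of one entry. So the partition function equals
$$
F(\xx)\,\rho_1(x_1)\cdots\rho_n(x_n)
$$
for any solution $\xx$. The same telescoping computes $\rho_i$ from $\rho_{i+1},\ldots,\rho_n$ and at most $|D|^2$ solutions. These solutions come from a frame, which we construct from scratch.

Several ingredients are due to others.
\begin{itemize}
\item Interpolation, including its use to cancel vertex weights and isolate extreme entries, is standard~\cite{DG,BG}; see~\cite[Section~2]{LMplanar} for a recent account. The passage from $\MM$ to $\MM\MM^{\mathrm T}$ is used in~\cite{CCL}. Our graph of paths is the usual way of turning bipartite independent sets into minimum $(s,t)$-cuts, which goes back to Provan and Ball~\cite{PB}. Bulatov and Dalmau~\cite{BD07} use the related problem of counting antichains for unweighted hardness. We have not found the combination in Section~\ref{sec:hard} elsewhere.
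\item Section~\ref{sec:frames} is a condensed account of known ideas. Lemma~\ref{lem:maltsev} is classical (see~\cite{DR}). Frames are due to Dyer and Richerby, after Bulatov and Dalmau~\cite{BD06}. The construction by moves in Lemmas~\ref{lem:moves} and~\ref{lem:frame} is that of Lagerkvist~\cite{Lag}.
\item Section~\ref{sec:count} streamlines the algorithm of~\cite{CCL}, whose function $t_i$ is our $1/\rho_i$. Telescoping along one solution also appears in~\cite{CC}.
\end{itemize}

Cai, Chen and Lu also show that balance is decidable in NP. This is not needed for Theorem~\ref{main}, but we reprove it in Section~\ref{sec:dec}. We follow~\cite{DR,CCL} in using a method of Lov\'asz~\cite{Lovasz}, with one automorphism of a fourth power in place of their family of automorphisms of a sixth power. Liu and Meng~\cite{LMdec} recently proved decidability for complex weights by a general test of this kind.

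\section{Preliminaries}

Two rows of a non-negative matrix \emph{meet} if both are positive in some column. The matrix is \emph{rectangular} if rows that meet have the same support, and \emph{block-rank-$1$} if rows that meet are proportional. Grouping the nonzero rows by support gives the usual description: up to permutations and zero rows and columns, the matrix is block-diagonal with positive blocks, and in the second case these have rank $1$.

For $\xx\in D^n$ we write $\xx_{<i}=(x_1,\ldots,x_{i-1})$, and similarly $\xx_{\le i}$. For $R\subseteq D^n$ and $J\subseteq[n]$, the projection of $R$ on the coordinates in $J$ is $\pr_JR$.

\subsection{Basic \#P-Hardness About Counting Independent Sets}

All reductions are polynomial-time Turing reductions. They start from the following result.

\begin{theo}[Provan and Ball~\cite{PB}]\label{theo:bis}
It is \#P-hard to compute the number of independent sets of a given bipartite graph.
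\end{theo}

\subsection{Weighted \#CSPs}

Let $D=[d]$. We assume $d\ge2$, since for $d=1$ every language is balanced and the problem is trivial. A \emph{language} $\calF$ is a finite set of functions $f:D^r\to\mathbb{R}_{\ge0}$ with algebraic values, where $r\ge 1$ depends on $f$. An \emph{instance} $I$ has $n$ variables and a multiset of $m$ \emph{constraints} $(f,i_1,\ldots,i_r)$, with $f\in\calF$ and with indices in $[n]$ that may repeat. Its size is $n+m$. Put
$$
F_I(\xx)=\prod_{(f,i_1,\ldots,i_r)\in I}f(x_{i_1},\ldots,x_{i_r}),\qquad
Z(I)=\sum_{\xx\in D^n}F_I(\xx).
$$
The problem \#CSP$(\calF)$ is to compute $Z(I)$ from $I$. A \emph{solution} is an $\xx$ with $F_I(\xx)>0$.

Except in Section~\ref{sec:dec}, $D$ and $\calF$ are fixed. We compute exactly in the number field $K$ generated by the values of $\calF$, writing numbers by their rational coordinates in a fixed basis. Arithmetic and the solution of linear systems over $K$ take polynomial time. Multiplication by a fixed element of $K$ is a fixed rational matrix, so any sum of $F_I$ over a subset of $D^n$ has $O(n+m)$ bits.

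\subsection{Interpolation}

Let $\calG$ be any language with values in $K$.

\begin{lemm}\label{lem:interp}
Split the constraints of an instance of \#CSP$(\calG)$ into two parts $I_1$ and $I_2$. With an oracle for \#CSP$(\calG)$, we can list in polynomial time all $w>0$ for which
$$
z_w=\sum_{\xx:\ F_{I_2}(\xx)=w}F_{I_1}(\xx)
$$
is nonzero, together with these values $z_w$.
\end{lemm}

\begin{proof}
Let $W$ be the set of all products of $|I_2|$ positive values of functions in $\calG$. It contains every positive value of $F_{I_2}$, and it has polynomial size because $\calG$ is fixed. The instance made of $I_1$ and $j\ge1$ copies of $I_2$, on the same variables, has partition function $\sum_{w\in W}z_ww^j$. Taking $j=1,\ldots,|W|$ gives a nonsingular Vandermonde system for the $z_w$.
\end{proof}

For a function $g$, let $g^\dagger$ equal $1/g$ where $g>0$, and $0$ elsewhere.

\begin{lemm}\label{lem:add}
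\#CSP$(\calG\cup\{h\})$ reduces to \#CSP$(\calG)$ in each of these cases:
\begin{itemize}
\item[\emph{(A)}] $h$ arises from $F_J$, for an instance $J$ over $\calG$, by summing out zero or more variables;
\item[\emph{(B)}] $h=g^\dagger$ for some $g\in\calG$;
\item[\emph{(C)}] $h$ is the indicator function of $g=1$, for some $g\in\calG$ with all values at most $1$.
\end{itemize}
\end{lemm}

\begin{proof}
For (A), replace each $h$-constraint by a copy of $J$ whose summed variables are new. For (B) and (C), let $I_2$ consist of the $h$-constraints with $g$ written in place of $h$, and let $I_1$ be the other constraints. By Lemma~\ref{lem:interp} we can compute the answer, which is $\sum_wz_w/w$ in case (B) and $z_1$ in case (C).
\end{proof}

\section{The Dichotomy and its Decidability}

We derive the main theorem here from two lemmas, whose proofs follow in later sections.

\begin{defi}[Balance~\cite{CCL}]\label{def:balance}
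For an instance $I$ with $n$ variables, and for $k,\ell\ge1$ with $k+\ell\le n$, let
\begin{equation}\label{eq:M}
M(\uu,\vv)=\sum_{\ww\in D^{n-k-\ell}}F_I(\uu,\vv,\ww),\qquad \uu\in D^k,\ \vv\in D^\ell .
\end{equation}
The language $\calF$ is \emph{balanced} if all these matrices are block-rank-$1$. It is \emph{weakly balanced} if those with $\ell=1$ are block-rank-$1$, and \emph{strongly rectangular} if all of them are rectangular.
\end{defi}

Variables can be renumbered, so any two disjoint nonempty sets of variables may serve as the row and column variables in (\ref{eq:M}).

\begin{lemm}\label{lem:hard}
\#CSP$(\calF)$ is \#P-hard for every language $\calF$ that is not balanced.
\end{lemm}

\begin{lemm}\label{lem:poly}
\#CSP$(\calF)$ is in polynomial time for every language $\calF$ that is strongly rectangular and weakly balanced.
\end{lemm}

Lemma~\ref{lem:poly} is proved in Sections~\ref{sec:frames} and~\ref{sec:count}, and Lemma~\ref{lem:hard} in Section~\ref{sec:hard}.

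\begin{proof}[Proof of Theorem~\ref{main}]
A balanced language is strongly rectangular and weakly balanced, so Lemma~\ref{lem:poly} applies to it. Every other language is covered by Lemma~\ref{lem:hard}.
\end{proof}

The two lemmas also give the other form of the dichotomy in~\cite{CCL}, where the criterion is strong rectangularity together with weak balance: a language that lacks either property is not balanced.

For the next theorem, the input consists of $d$ in unary and the tables of the functions in $\calF$.

\begin{theo}[\cite{CCL}]\label{theo:dec}
Deciding whether $\calF$ is balanced is in \emph{NP}.
\end{theo}

\section{Frames}\label{sec:frames}

Throughout this section $\calF$ is strongly rectangular. A map $\varphi:D^3\to D$ acts on triples of tuples coordinate by coordinate. It is a \emph{polymorphism} if the support of every $f\in\calF$ is closed under $\varphi$. The solution set of every instance is then closed under $\varphi$ as well.

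\begin{lemm}\label{lem:maltsev}
There is a polymorphism $\varphi$ with $\varphi(a,b,b)=a$ and $\varphi(a,a,b)=b$ for all $a,b\in D$.
\end{lemm}

\begin{proof}
Take one variable for each element of $D^3$. For each $f\in\calF$ and all $\xx,\yy,\zz$ in its support, apply $f$ to the variables $(x_1,y_1,z_1),\ldots,(x_r,y_r,z_r)$. The solutions of this instance are exactly the polymorphisms.

Form the matrix (\ref{eq:M}) with row variables $(a,b,b)$ for all $a,b$, and column variables $(a,a,b)$ for $a\ne b$. Let $\uu$ and $\uu'$ give each row variable the value $a$ and $b$, respectively. Define $\vv$ and $\vv'$ in the same way on the column variables. The three projections $D^3\to D$ are polymorphisms, and they show that $M(\uu,\vv)$, $M(\uu',\vv)$ and $M(\uu',\vv')$ are positive. By rectangularity $M(\uu,\vv')>0$. Any solution extending $(\uu,\vv')$ is the required $\varphi$.
\end{proof}

Fix such a $\varphi$, and let $R\subseteq D^n$ be closed under it. For $\xx\in R$ and $i\in[n]$, put
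$$
R(\xx,i)=\{\yy\in R:\ \yy_{<i}=\xx_{<i}\}.
$$

\begin{defi}[Frame]
A \emph{frame} of $R$ consists of a set $T_{i,a}$ for each $i\in[n]$ and $a\in\pr_iR$, of the following form: for some $\xx\in R$ with $x_i=a$, the set $T_{i,a}\subseteq R(\xx,i)$ contains exactly one tuple with $i$th entry $b$, for each $b\in\pr_iR(\xx,i)$. A \emph{move of level $i$} is a map $\yy\mapsto\varphi(\yy,\pp,\qq)$ with $\pp,\qq\in T_{i,a}$ for some $a$.
\end{defi}

A frame has at most $nd^2$ tuples and $nd^3$ moves. It is empty exactly when $R$ is.

\begin{lemm}\label{lem:moves}
The set of tuples reachable from $\xx\in R$ by moves of level at least $i$ is $R(\xx,i)$.
\end{lemm}

\begin{proof}
A move of level $j$ maps $R$ into $R$. It changes no entry before the $j$th, because $\pp_{<j}=\qq_{<j}$. So every reachable tuple lies in $R(\xx,i)$.

Conversely, suppose $\yy,\zz\in R$ agree before position $j$. Let $\pp\in T_{j,y_j}$ be the tuple with $p_j=y_j$. Then $\varphi(\pp,\yy,\zz)$ lies in $R(\pp,j)$ and has $j$th entry $z_j$, so $T_{j,y_j}$ contains some $\qq$ with $q_j=z_j$. The tuple $\varphi(\yy,\pp,\qq)$ agrees with $\zz$ up to and including position $j$. Applying this step for $j=i,\ldots,n$ leads from $\xx$ to any $\zz\in R(\xx,i)$.
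\end{proof}

\begin{lemm}\label{lem:frame}
A frame of the solution set of an instance can be computed in polynomial time.
\end{lemm}

\begin{proof}
For $D^n$, let $T_{i,a}$ consist of the $d$ tuples that equal $1$ outside position $i$. We add the constraints one at a time. Suppose we have a frame of the current solution set $R$, which we may assume nonempty. Let $R'\subseteq R$ be the set of tuples on which the next constraint is positive.

Fix $i\in[n]$, and let $J$ consist of $i$ and the indices in that constraint. Given $\xx\in R$ and $j\in[n]$, the following search finds a set $S(\xx,j)\subseteq R(\xx,j)$ with the same projection on $J$ as $R(\xx,j)$. Start from $S=\{\xx\}$. While some move of level at least $j$ sends a member of $S$ to a tuple whose projection is not yet in $\pr_JS$, add that tuple. There are at most $d^{|J|}$ additions, which is a constant. Moves act coordinatewise, so they act on projections, and at the end $\pr_JS$ is closed under all the moves used. By Lemma~\ref{lem:moves} it equals $\pr_JR(\xx,j)$.

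The projection on $J$ determines both the $i$th entry of a tuple of $R$ and whether the tuple lies in $R'$. Take any $\xx^0$ from the frame, so that $R(\xx^0,1)=R$. The set $S(\xx^0,1)$ reveals $\pr_iR'$, and for each $a\in\pr_iR'$ it supplies an $\xx\in R'$ with $x_i=a$. In turn, $S(\xx,i)\cap R'$ is a subset of $R'(\xx,i)$ containing a tuple with $i$th entry $b$ for each $b\in\pr_iR'(\xx,i)$. Keeping one for each $b$ gives the new $T_{i,a}$. Doing this for every $i$ gives a frame of $R'$.
\end{proof}

\section{Tractability: Counting by Ratios}\label{sec:count}

We now prove Lemma~\ref{lem:poly}. Given $I$, write $F=F_I$, and compute a frame of the solution set $R$ by Lemma~\ref{lem:frame}. If $R$ is empty then $Z(I)=0$. Otherwise, for $\xx\in R$ and $0\le i\le n$, let
$$
F_i(\xx)=\sum_{\yy\in D^n:\ \yy_{\le i}=\xx_{\le i}}F(\yy)\ >\ 0 .
$$
Thus $F_0(\xx)=Z(I)$ and $F_n(\xx)=F(\xx)$.

We claim that for $\xx\in R$ the ratio $F_{i-1}(\xx)/F_i(\xx)$ depends only on $i$ and $x_i$. This is clear for $i=1$. For $i\ge2$, take the matrix (\ref{eq:M}) with $k=i-1$ and $\ell=1$. Then $F_i(\xx)$ is the entry $M(\xx_{<i},x_i)$, and $F_{i-1}(\xx)$ is the sum of its row. Two solutions with the same $i$th entry give rows that meet in that column. By weak balance these rows are proportional, so the two ratios are equal.

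Call this ratio $\rho_i(x_i)$. Telescoping gives
\begin{equation}\label{eq:tele}
F_i(\xx)=F(\xx)\prod_{j>i}\rho_j(x_j),\qquad \xx\in R,\ 0\le i\le n .
\end{equation}
Let $a\in\pr_iR$, and let $\pp\in T_{i,a}$ be the tuple with $p_i=a$. The set $T_{i,a}$ has one tuple for each value that can follow $\pp_{<i}$ in a solution. Hence $F_{i-1}(\pp)=\sum_{\qq\in T_{i,a}}F_i(\qq)$, and
\begin{equation}\label{eq:rho}
\rho_i(a)=\frac{1}{F_i(\pp)}\sum_{\qq\in T_{i,a}}F_i(\qq).
\end{equation}
By (\ref{eq:tele}), the right side can be evaluated once $\rho_{i+1},\ldots,\rho_n$ are known. So we compute $\rho_n,\ldots,\rho_1$ in that order. Then (\ref{eq:tele}), with $i=0$ and any $\xx$ from the frame, gives $Z(I)$.

Each $\rho_i(a)$ is a quotient of two partial sums of $F$, so its bit length is bounded by a fixed polynomial in $n+m$. Each evaluation of (\ref{eq:tele}) multiplies at most $n+m$ numbers of that size. The algorithm therefore runs in polynomial time, and Lemma~\ref{lem:poly} is proved.

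\section{Decidability of the Criterion}\label{sec:dec}

This section is not used in the proof of Theorem~\ref{main}. For a function $f$ on $D^r$, define $\hat f$ on $(D^4)^r$ by $\hat f(y_1,\ldots,y_r)=\prod_{j=1}^4f(y_{1,j},\ldots,y_{r,j})$.

\begin{lemm}\label{lem:auto}
$\calF$ is balanced if and only if some permutation $\pi$ of $D^4$ satisfies $\hat f(\pi y_1,\ldots,\pi y_r)=\hat f(y_1,\ldots,y_r)$ identically for every $f\in\calF$, and
$$
\pi(a,b,a,b)=(a,b,a,b),\qquad \pi(a,a,a,b)=(a,a,b,a)\qquad\text{for all } a,b\in D.
$$
\end{lemm}

\begin{proof}
Directly from the definition, $\MM$ is block-rank-$1$ if and only if, for all $\uu,\uu',\vv,\vv'$,
\begin{equation}\label{eq:four}
M(\uu,\vv)M(\uu',\vv)M(\uu,\vv)M(\uu',\vv')=M(\uu,\vv)M(\uu',\vv)M(\uu,\vv')M(\uu',\vv).
\end{equation}
For the matrix (\ref{eq:M}), each side is a sum of $\hat F_I$ over assignments with values in $D^4$. On both sides the $i$th row variable is fixed to $(u_i,u_i',u_i,u_i')$. The $j$th column variable is fixed to $(v_j,v_j,v_j,v_j')$ on the left and to $(v_j,v_j,v_j',v_j)$ on the right. If $\pi$ exists, it matches the terms of the two sums, so $\calF$ is balanced.

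Conversely, let $\calF$ be balanced. Put $U=\{(a,b,a,b):a,b\in D\}$ and $V=\{(a,a,a,b):a\ne b\}$. Let $\lambda$ be the identity on $U\cup V$, and let $\mu$ be the map on $U\cup V$ prescribed for $\pi$. Both are injective. Consider any instance $I$ whose variables include $U\cup V$. By (\ref{eq:four}), with row variables $U$ and column variables $V$, the sum of $\hat F_I$ over extensions of $\lambda$ equals the sum over extensions of $\mu$.

The same holds for the sums over \emph{injective} extensions. Indeed, inclusion--exclusion writes these as signed sums of terms in which some variables are identified. A term that identifies two members of $U\cup V$ vanishes on both sides. Any other term belongs to a smaller instance whose variables still include $U\cup V$.

Now let the set of variables be $D^4$, so that injective assignments are permutations. List all possible constraints on these variables, and let $e(\pi)$ be the vector of their values under $\pi$, with each $f$ replaced by $\hat f$. Choosing a multiplicity for each constraint shows that
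$$
\sum_{\pi\text{ extends }\lambda}Q\big(e(\pi)\big)=\sum_{\pi\text{ extends }\mu}Q\big(e(\pi)\big)
$$
for every monomial $Q$, and hence for every polynomial. Take $Q$ equal to $1$ at $e(\mathrm{id})$ and to $0$ at the finitely many other vectors $e(\pi)$. The left side is positive, so some $\pi$ extending $\mu$ has $e(\pi)=e(\mathrm{id})$. This is the required permutation.
\end{proof}

Theorem~\ref{theo:dec} follows. We guess $\pi$ and check, for each $r$-ary $f\in\calF$, the $(d^r)^4$ equalities between products of four table entries.

\section{Proof of Lemma~\ref{lem:hard}}\label{sec:hard}

Suppose a matrix $\MM$ of the form (\ref{eq:M}) is not block-rank-$1$. For $\uu,\uu'\in D^k$ define, in this order,
\begin{align*}
A(\uu,\uu')&=\textstyle\sum_{\vv}M(\uu,\vv)M(\uu',\vv), & \Delta(\uu)&=A(\uu,\uu),\\
C(\uu,\uu')&=A(\uu,\uu')^2\,\Delta^\dagger(\uu)\,\Delta^\dagger(\uu'), & P(\uu,\uu')&=\big[\,C(\uu,\uu')=1\,\big],\\
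N(\uu)&=\textstyle\sum_{\uu'}P(\uu,\uu'),
\end{align*}
where the bracket is $1$ if the condition holds and $0$ otherwise. By Cauchy--Schwarz, $0\le C\le1$, and $C(\uu,\uu')=1$ exactly when rows $\uu$ and $\uu'$ are nonzero and proportional. Lemma~\ref{lem:add} lets us add $M,A,\Delta,\Delta^\dagger,C,P,N,N^\dagger$ to $\calF$ one after another. It therefore suffices to prove hardness for the enlarged language.

Partition the indices of the nonzero rows into classes of proportional rows, and call these classes \emph{directions}. The value $C(\uu,\uu')$ depends only on the directions of $\uu$ and $\uu'$, so we also regard $C$ as a function of two directions. The weight $N^\dagger(\uu)$ is $0$ on a zero row, and otherwise it is the reciprocal of the size of the direction of $\uu$. Thus \emph{every direction has total weight $1$ under $N^\dagger$}.

Let $\gamma$ be the largest value of $C$ below $1$. Some two rows meet without being proportional, so $\gamma$ exists and $0<\gamma<1$. Let $\kappa\ge1$ be the number of ordered pairs of directions $(p,q)$ with $C(p,q)=\gamma$. Both $\gamma$ and $\kappa$ are constants.

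Let $G$ be a bipartite graph with sides $V_1,V_2$ and edge set $E\subseteq V_1\times V_2$. An isolated vertex only doubles the number of independent sets, so we assume that there are none and that $E\neq\emptyset$. Add two new vertices $s$ and $t$, and give every vertex its own $k$-tuple of variables. We use two groups of constraints:
\begin{enumerate}
\item $I_1$ applies $N^\dagger$ to every vertex, including $s$ and $t$;
\item $I_2$ contains $C(s,\alpha)$, $C(\alpha,\beta)$ and $C(\beta,t)$ for every edge $(\alpha,\beta)\in E$.
\end{enumerate}
For a map $\sigma$ from the vertices to the directions, put
\begin{equation}\label{eq:paths}
w(\sigma)=\prod_{(\alpha,\beta)\in E}C\big(\sigma(s),\sigma(\alpha)\big)\,C\big(\sigma(\alpha),\sigma(\beta)\big)\,C\big(\sigma(\beta),\sigma(t)\big).
\end{equation}
Since every direction has total weight $1$, the quantity $z_w$ of Lemma~\ref{lem:interp} is the number of maps $\sigma$ with $w(\sigma)=w$. After adding the constraint $P(s,t)$ to $I_1$, it is the number of those that also have $\sigma(s)=\sigma(t)$. By subtraction we can compute
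$$
X=\Big|\big\{\sigma:\ \sigma(s)\ne\sigma(t)\ \text{ and }\ w(\sigma)=\gamma^{|E|}\big\}\Big|.
$$

We claim that $X$ is $\kappa$ times the number of independent sets of $G$. Fix $\sigma(s)=p$ and $\sigma(t)=q$ with $p\ne q$. Along each path $s,\alpha,\beta,t$ the direction changes at least once. A change contributes at most $\gamma$ to (\ref{eq:paths}), and any other step contributes $1$. So $w(\sigma)=\gamma^{|E|}$ if and only if every path changes direction exactly once and $C(p,q)=\gamma$. The first condition says that
$$
\big(\sigma(\alpha),\sigma(\beta)\big)\in\big\{(p,p),\ (p,q),\ (q,q)\big\}\qquad\text{for all }(\alpha,\beta)\in E.
$$
As no vertex of $G$ is isolated, this holds exactly when $\sigma$ takes only the values $p$ and $q$, and
$$
\{\alpha\in V_1:\sigma(\alpha)=q\}\ \cup\ \{\beta\in V_2:\sigma(\beta)=p\}
$$
is an independent set. For each of the $\kappa$ pairs $(p,q)$, every independent set arises from exactly one such $\sigma$. This proves the claim.

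So $X/\kappa$ is the number of independent sets of $G$, and Lemma~\ref{lem:hard} follows from Theorem~\ref{theo:bis}.

\end{document}
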